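\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{A short construction of long and thin covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\VCyc}{{\mathcal{V}cyc}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}
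\begin{abstract}
Kasprowski and R\"uping showed that every finite-dimensional, second-countable and locally compact flow space $X$ has long and thin covers of dimension at most $7\dim(X)+7$. We give a short, elementary proof which treats periodic and nonperiodic flow lines together, needs no induction on the dimension and lowers the bound to $4\dim(X)+3$.
\end{abstract}
\subjclass[2020]{18F25, 37B02, 54F45}
\keywords{Flow spaces, long and thin covers, covering dimension}
\maketitle

\section{Introduction}

Fix a countable discrete group $G$. By a \emph{flow space} for $G$ we mean a metric space $X$ carrying a proper isometric $G$-action and a continuous $\bbR$-action $\Phi$ which commutes with it. We prove the following theorem; the terms concerning covers are explained in Notation~\ref{not:basics}.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that the flow space $X$ for $G$ is second-countable, locally compact and of finite dimension. For all $\alpha,\delta>0$ it has an open $\VCyc$-cover $\calu$ such that
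\begin{enumerate}
\item\label{main:dim} the dimension of $\calu$ is at most $4\dim(X)+3$;
\item\label{main:long} each of the sets $\Phi_{[-\alpha,\alpha]}(x)$, $x\in X$, lies in a member of $\calu$;
\item\label{main:thin} each member of $\calu$ lies in $B_\delta(\Phi_\bbR(x))$ for some $x\in X$.
\end{enumerate}
\end{theorem}

With the bound $7\dim(X)+7$ this is the main theorem of Kasprowski and R\"uping \cite[Theorem~1.1]{KR}. Covers of this kind go back to the long and thin cell structures of Farrell and Jones \cite{FJ}. They were constructed under further hypotheses by Bartels, L\"uck and Reich \cite{BLR} for use in the proof of the Farrell--Jones conjecture for hyperbolic groups. Mole and R\"uping \cite{MR} removed a hypothesis on the finite subgroups, and the hypotheses on periodic orbits were removed in \cite{KR}.

The proof in \cite{KR} splits $X$ into three parts according to periods. One part is covered by a packing argument, credited there to Bartels and Sauer, which uses a system of long boxes and an induction on the small inductive dimension. The other two are covered by analysing the topology and the dimension of their spaces of flow lines. Bartels \cite[Theorem~1.1]{B} proved a counterpart for coarse flow spaces, again by packing and induction on the dimension. Bartels and L\"uck \cite{BL} adapted long and thin covers to totally disconnected groups, using the construction of \cite{KR} as an input. We follow \cite{BL} in viewing the problem as one of refining long covers of $G\backslash X$.

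Our argument runs as follows. Start with small open sets in $G\backslash X$ which together meet all flow segments of a fixed length. On any one such segment only two of the sets are needed, the one met first and the one met last, since every segment overlapping it does so from one of its ends. The choice of this pair remains valid for nearby segments. So if we have a family of well separated segments, parametrized by a compact set $T$, then the definition of covering dimension lets us prune the open sets until each of these segments meets at most $2\dim(T)+2$ of them. We do this for countably many $T$ in turn and spread what remains along the flow. A segment is allowed to wind around a closed orbit or to be a single point, which is why we need no decomposition by periods.

The sets $T$ are constructed in Section~\ref{sec:trans}, starting from Whitney's local cross sections \cite{W}. The pruning is carried out in Section~\ref{sec:cover}, and the resulting cover is lifted to $X$ in Section~\ref{sec:proof}. Sets meeting all long orbit segments also underlie \cite[Section~5]{KR} and the marker arguments of topological dynamics, see for example \cite{S}. Our passage to the limit is modelled on the classical proof of the countable sum theorem for covering dimension, see \cite[Section~3.1]{E}. The new ingredient is the pruning step, Lemma~\ref{lem:prune}. The proof of Theorem~\ref{thm:main} uses only standard point-set topology and none of the results cited above.

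\section{Notation and basic properties}\label{sec:basics}

From now on $X$ is as in Theorem~\ref{thm:main} and $n\coloneqq\dim(X)$.

\begin{notation}\label{not:basics}~
\begin{enumerate}
\item For $J\subseteq\bbR$ put $\Phi_J(A)\coloneqq\{\Phi_ta\mid t\in J,\ a\in A\}$. The sets $\Phi_\bbR(x)$ are the \emph{flow lines}, and $B_r(A)$ is the open $r$-neighborhood of $A$.
\item \emph{Properness} means that each compact $K\subseteq X$ meets $gK$ for only finitely many $g\in G$.
\item A set $U\subseteq X$ is a \emph{$\VCyc$-subset} if each $gU$ is equal to or disjoint from $U$ and the stabilizer $G_U\coloneqq\{g\mid gU=U\}$ is virtually cyclic. Finite groups count as virtually cyclic. A \emph{$\VCyc$-cover} is a $G$-invariant cover by $\VCyc$-subsets.
\item A family $(A_i)_{i\in I}$ has \emph{dimension at most $N$} if each point lies in $A_i$ for at most $N+1$ indices $i$.
\item The dimension of a space is its covering dimension: $\dim(Z)\le N$ if every finite open cover of $Z$ is refined by a finite open cover of dimension at most $N$. This property passes to closed subspaces.
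\end{enumerate}
\end{notation}

Let $\pi\colon X\to Y\coloneqq G\backslash X$ be the projection. It is an open map, so $Y$ is locally compact and inherits a continuous flow, also denoted by $\Phi$. The topology of $Y$ is induced by the metric $d(Gx,Gx')=\inf_{g}d(x,gx')$. In particular $Y$ is paracompact.

We will freely use two facts about a compact interval $J$. First, $\Phi_J(A)$ is closed for closed $A\subseteq Y$, and $\{y\mid\Phi_J(y)\subseteq O\}$ is open for open $O\subseteq Y$. Second, if $(A_i)$ is locally finite in $Y$, then so is $(\Phi_J(A_i))$, because a compact set $K$ meets $\Phi_J(A_i)$ only if the compact set $\Phi_{-J}(K)$ meets $A_i$.

Thinness and the virtually cyclic stabilizers both come from the next observation; compare \cite[Section~6]{KR}.

\begin{lemma}\label{lem:nbhd}
Let $x\in X$ and $\delta>0$, and let $K\subseteq\Phi_\bbR(x)$ be compact and nonempty. There is an open $\VCyc$-subset $W$ with $K\subseteq W\subseteq B_\delta(\Phi_\bbR(x))$.
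\end{lemma}
\begin{proof}
Let $H\coloneqq\{g\in G\mid gx\in\Phi_\bbR(x)\}$ be the stabilizer of the flow line. The stabilizer $P=\{t\mid\Phi_tx\in Gx\}$ of $\pi(x)$ is a closed subgroup of $\bbR$. If $P=\bbR$, then $\Phi_\bbR(x)$ is a countable connected metric space, hence a point, and $H=G_x$ is finite. Otherwise $P=\bbZ t_0$ for some $t_0\ge0$. Choosing $g_0$ with $g_0x=\Phi_{t_0}x$, we get $H=\langle g_0\rangle G_x$ with $G_x$ finite. In both cases $H$ is virtually cyclic.

By properness the family $(gK)_{g\in G}$ is locally finite, so $\bigcup_{g\notin H}gK$ is closed. It misses $\Phi_\bbR(x)$ and hence $K$. Thus there is $\varepsilon\in(0,\delta]$ with $d(K,gK)\ge2\varepsilon$ for all $g\notin H$. The set $W\coloneqq B_\varepsilon(HK)$ is $H$-invariant, is disjoint from $gW$ for $g\notin H$, and lies in $B_\delta(\Phi_\bbR(x))$.
\end{proof}

\section{Transversals}\label{sec:trans}

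The numerical constants in this section and the next are chosen for the case $\alpha=1$.

\begin{defi}
A \emph{transversal} is a compact set $T\subseteq Y$ with $\dim(T)\le n$ such that $\Phi_{[-6,6]}(z)\cap T=\{z\}$ for all $z\in T$.
\end{defi}

A point of a transversal may return to itself in an arbitrarily short time. It only must not reach another point of $T$. We first achieve this in $X$ for small times, by the method of Whitney \cite{W}.

\begin{lemma}\label{lem:sections}
There is a countable collection $\cals$ of closed subsets of $X$ such that every flow line meets a member of $\cals$, and for every $S\in\cals$ there is $\varepsilon>0$ with $\Phi_{[-\varepsilon,\varepsilon]}(z)\cap S=\{z\}$ for all $z\in S$.
\end{lemma}
\begin{proof}
We take the fixed point set $X^\bbR$ of the flow as one member of $\cals$. For $x\notin X^\bbR$ choose $r>0$ with $\Phi_rx\ne x$ and consider the continuous function $f(y)\coloneqq\int_0^r d(x,\Phi_ty)\,dt$ on $X$. The derivative
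\[\frac{d}{ds}f(\Phi_sy)=d(x,\Phi_{r+s}y)-d(x,\Phi_sy)\]
is continuous in $(s,y)$ and positive at $(0,x)$. So there are $\varepsilon>0$ and an open neighborhood $N$ of $x$ such that $s\mapsto f(\Phi_sy)$ is strictly increasing on $[-\varepsilon,\varepsilon]$ for all $y\in\overline N$. Hence the closed sets $\overline N\cap f^{-1}(q)$, $q\in\bbQ$, have the second required property, and every flow line which meets $N$ meets one of them. Countably many such $N$ cover $X\setminus X^\bbR$.
\end{proof}

\begin{lemma}\label{lem:trans}
There are transversals $T_1,T_2,\ldots$ whose union meets $\Phi_J(y)$ for every $y\in Y$ and every nonempty open interval $J$.
\end{lemma}
\begin{proof}
Let $S\in\cals$ and $\varepsilon$ be as in Lemma~\ref{lem:sections}. For an integer $m\ge1$ let $S_m$ be the set of those $z\in S$ which satisfy, for all $g\in G$ and $t\in[-6,6]$,
\[d(z,g\Phi_tz)\ge 1/m\quad\text{or}\quad g\Phi_tz\in\Phi_{[-\varepsilon,\varepsilon]}(z).\]
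For fixed $g$ and $t$ both conditions on $z$ are closed, so $S_m$ is closed.

We show that $S=\bigcup_mS_m$. If $z\in S$ lies in no $S_m$, there are $g_m\in G$ and $t_m\in[-6,6]$ such that the points $g_m\Phi_{t_m}z$ converge to $z$ but lie outside $\Phi_{[-\varepsilon,\varepsilon]}(z)$. By properness the $g_m$ take only finitely many values. Along a subsequence we therefore have $g_m=g$ and $t_m\to t$. Then $g\Phi_tz=z$, and so $g_m\Phi_{t_m}z=\Phi_{t_m-t}z$. This is a contradiction once $|t_m-t|\le\varepsilon$.

As $X$ is locally compact and second-countable, $S_m$ is a countable union of compact sets $K$ of diameter less than $1/m$. Suppose that $z,z'\in K$ and $\pi(z')\in\Phi_{[-6,6]}(\pi(z))$. Then $z'=g\Phi_tz$ for some $g\in G$ and $t\in[-6,6]$, while $d(z,z')<1/m$. Hence $z'\in\Phi_{[-\varepsilon,\varepsilon]}(z)\cap S=\{z\}$. In particular $\pi$ maps $K$ injectively, and thus homeomorphically, onto $\pi(K)$. It follows that $\pi(K)$ is a transversal.

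Letting $S$, $m$ and $K$ vary, we obtain countably many transversals which together meet every flow line of $Y$. Their translates $\Phi_q(\pi(K))$, $q\in\bbQ$, are transversals as well, and we enumerate these as $T_1,T_2,\ldots$.
\end{proof}

\section{Covering the quotient}\label{sec:cover}

\begin{defi}
A \emph{segment} is a set of the form $\sigma(y)\coloneqq\Phi_{[0,3]}(y)$ with $y\in Y$. A \emph{barrier} is a locally finite family $(A_i)_{i\in I}$ of relatively compact open subsets of $Y$, possibly empty, such that every segment meets some $A_i$.
\end{defi}

Note that $\sigma(y)$ meets a set $A$ if and only if $y\in\Phi_{[-3,0]}(A)$. In particular $\sigma(y)$ meets $\sigma(z)$ if and only if $y\in\Phi_{[-3,3]}(z)$. For a transversal $T$ this shows that
\begin{equation}\label{eq:sep}
\text{each segment meets $\sigma(z)$ for at most one $z\in T$.}
\end{equation}

\begin{lemma}\label{lem:prune}
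Let $(A_i)_{i\in I}$ be a barrier and $T$ a transversal. There is a barrier $(A'_i)_{i\in I}$ with $\overline{A'_i}\subseteq A_i$ such that each $\sigma(z)$, $z\in T$, meets $A'_i$ for at most $2n+2$ indices $i$.
\end{lemma}
\begin{proof}
Consider the open set $R\coloneqq\bigl(\bigcup_iA_i\bigr)\setminus\Phi_{[0,3]}(T)$. For $i,j\in I$, not necessarily distinct, let $O_{ij}$ be the set of $z\in T$ such that every segment meeting $\sigma(z)$ also meets $R\cup A_i\cup A_j$. This set is open in $T$, since
\[O_{ij}=\{z\in T\mid\Phi_{[-3,3]}(z)\subseteq\Phi_{[-3,0]}(R\cup A_i\cup A_j)\}.\]

\begin{claim}
The sets $O_{ij}$ cover $T$.
\end{claim}

Given $z\in T$, put $J_k\coloneqq\{s\in[0,3]\mid\Phi_sz\in A_k\}$. This set is nonempty for at least one and for only finitely many $k\in I$. Among these indices choose $i$ so that the half-line $J_i+[0,\infty)$ is largest under inclusion, and $j$ so that $J_j+(-\infty,0]$ is largest. Then for every $s\in\bigcup_kJ_k$ the interval $[0,s]$ meets $J_i$ and the interval $[s,3]$ meets $J_j$.

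Let $\tau$ be a segment which meets $\sigma(z)$ but not $R$. It contains a point of some $A_k$. This point lies in $\Phi_{[0,3]}(T)$, hence in $\sigma(z)$ by \eqref{eq:sep}, so it equals $\Phi_sz$ for some $s\in J_k$. Being a segment through $\Phi_sz$, the set $\tau$ can be written as $\Phi_{[t,t+3]}(z)$ with $t\le s\le t+3$. The interval $[t,t+3]$ contains $[0,s]$ if $t\le0$, and it contains $[s,3]$ if $t\ge0$. So $\tau$ meets $A_i$ or $A_j$. Thus $z\in O_{ij}$, which proves the claim.

Since $T$ is compact and $\dim(T)\le n$, the cover $(O_{ij})$ is refined by an open cover $\calv$ of $T$ of dimension at most $n$. For each $V\in\calv$ choose $p(V)=\{i,j\}$ with $V\subseteq O_{ij}$. Define closed sets $F_i$ and open sets $M_i$ by
\[F_i\coloneqq T\setminus\bigcup\{V\in\calv\mid i\in p(V)\},\qquad M_i\coloneqq A_i\setminus\Phi_{[0,3]}(F_i).\]
For $z\in T$ the segment $\sigma(z)$ can meet $M_i$ only if $z\notin F_i$, and this happens for at most $2(n+1)$ indices $i$.

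Next we check that every segment $\tau$ meets some $M_i$. This is clear if $\tau$ meets $R$, as $R\subseteq\bigcup_iM_i$. Otherwise $\tau$ meets $\Phi_{[0,3]}(T)$, so it meets $\sigma(z)$ for exactly one $z\in T$. Choose $V\in\calv$ containing $z$. By the choice of $p(V)$, the segment $\tau$ meets $A_i$ for some $i\in p(V)$. As $z\notin F_i$, it misses $\Phi_{[0,3]}(F_i)$, and therefore it meets $M_i$.

It remains to arrange the condition on closures. We have just shown that the relatively compact open sets $\Phi_{[-3,0]}(M_i)$ cover $Y$. This cover is locally finite, so by the shrinking lemma for normal spaces there are compact sets $K_i\subseteq\Phi_{[-3,0]}(M_i)$ which still cover $Y$. Each $K_i$ is covered by finitely many sets $\Phi_{[-3,0]}(N)$ with $N$ open and $\overline N\subseteq M_i$. Let $A'_i$ be the union of these sets $N$. Then $\overline{A'_i}\subseteq M_i\subseteq A_i$, and $\sigma(y)$ meets $A'_i$ whenever $y\in K_i$.
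\end{proof}

\begin{prop}\label{prop:refine}
Let $\calw$ be an open cover of $Y$ such that each $\Phi_{[-4,1]}(y)$, $y\in Y$, lies in a member of $\calw$. Then $\calw$ has an open refinement $(U_i)_{i\in I}$ of dimension at most $4n+3$ such that each $\Phi_{[-1,1]}(y)$, $y\in Y$, lies in some $U_i$.
\end{prop}
\begin{proof}
The open sets $\{y\mid\Phi_{[-4,1]}(y)\subseteq W\}$, $W\in\calw$, cover $Y$. Refine them to a locally finite cover $(A^0_i)_{i\in I}$ by relatively compact open sets, and choose $W_i\in\calw$ with $\Phi_{[-4,1]}(A^0_i)\subseteq W_i$. Being a cover, $(A_i^0)$ is a barrier. Let $T_1,T_2,\ldots$ be as in Lemma~\ref{lem:trans} and let $D$ be their union. For $k\ge1$ let $(A^k_i)$ be the barrier which Lemma~\ref{lem:prune} produces from $(A^{k-1}_i)$ and $T_k$. Put
\[C_i\coloneqq\bigcap_kA^k_i=\bigcap_k\overline{A^k_i},\qquad E_i\coloneqq\Phi_{[-4,1]}(C_i)\subseteq W_i.\]
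Then $(E_i)$ is a locally finite family of compact sets. We show that it has all the required properties except openness. Fix $y\in Y$.

The segment $\sigma(y)$ meets $A^0_i$ for only finitely many $i$, and for every $k$ it meets some $A^k_i$. Since these sets decrease with $k$, a single $i$ works for all $k$. By compactness $\sigma(y)$ meets $C_i$. Thus $y\in\Phi_{[-3,0]}(C_i)$ and $\Phi_{[-1,1]}(y)\subseteq E_i$.

To bound the dimension, choose first $s\in(-2,-1)$ and then $s'\in(1,s+3)$ such that $z\coloneqq\Phi_sy$ and $z'\coloneqq\Phi_{s'}y$ lie in $D$. If $y\in E_i$, then $C_i$ meets
\[\Phi_{[-1,4]}(y)\subseteq\sigma(z)\cup\sigma(z').\]
By construction each of these two segments meets $C_i$ for at most $2n+2$ indices. Hence $y\in E_i$ for at most $4n+4$ indices.

Finally we thicken the sets $E_i$ in the usual way. For $y\in Y$ choose $r(y)>0$ such that $B_{2r(y)}(y)$ meets only those $E_i$ which contain $y$, and set
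\[U_i\coloneqq W_i\cap\bigcup_{y\in E_i}B_{r(y)}(y)\supseteq E_i.\]
Suppose that a point $w$ lies in $U_i$ for all $i$ in a finite nonempty set $I_0$. Pick $y_i\in E_i$ with $d(w,y_i)<r(y_i)$ for $i\in I_0$, and let $y$ be one of these points with the largest radius. Then $B_{2r(y)}(y)$ contains all the $y_i$, so $y\in E_i$ for all $i\in I_0$. Therefore $|I_0|\le4n+4$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

All that is left is to lift the cover from $Y$ to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\Phi_t$ by $\Phi_{\alpha t}$ does not change the flow lines, so we may assume $\alpha=1$. By Lemma~\ref{lem:nbhd} there is for each $x\in X$ an open $\VCyc$-subset $W_x$ with
\[\Phi_{[-4,1]}(x)\subseteq W_x\subseteq B_\delta(\Phi_\bbR(x)).\]
Let $(U_i)_{i\in I}$ be the refinement of $\{\pi(W_x)\mid x\in X\}$ given by Proposition~\ref{prop:refine}, and choose $x_i\in X$ with $U_i\subseteq\pi(W_{x_i})$. Define $\calu$ to consist of the nonempty sets among
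\[gW_{x_i}\cap\pi^{-1}(U_i),\qquad g\in G,\ i\in I.\]
This is a $G$-invariant collection of open sets. A nonempty intersection of a $\VCyc$-subset with a $G$-invariant set is a $\VCyc$-subset with the same stabilizer, so the members of $\calu$ are $\VCyc$-subsets.

For fixed $i$ the distinct members of the displayed form partition $\pi^{-1}(U_i)$ into open sets. Hence each point of $X$ lies in at most $4n+4$ members of $\calu$, which is \eqref{main:dim}. For $x\in X$ the set $\Phi_{[-1,1]}(x)$ lies in some $\pi^{-1}(U_i)$. Being connected, it lies in one piece of the partition. This gives \eqref{main:long} and shows that $\calu$ covers $X$. Property \eqref{main:thin} holds because $gW_{x_i}\subseteq B_\delta(\Phi_\bbR(gx_i))$.
\end{proof}

\begin{rem}
By the proof of Lemma~\ref{lem:nbhd}, the stabilizer of each member of $\calu$ is the stabilizer of a flow line.
\end{rem}

\section{Applications}

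In the context of the Farrell--Jones conjecture one wants the flow segments to lie in members of the cover together with neighborhoods of a uniform size. As in \cite[Section~8]{KR}, this is automatic for cocompact flow spaces.

\begin{cor}
In the situation of Theorem~\ref{thm:main} assume that $G\backslash X$ is compact. Then there is $\varepsilon>0$ such that each $B_\varepsilon(\Phi_{[-\alpha,\alpha]}(x))$, $x\in X$, lies in a member of $\calu$.
\end{cor}
\begin{proof}
For $\varepsilon>0$ consider the set of all $x$ with $d(\Phi_{[-\alpha,\alpha]}(x),X\setminus U)>\varepsilon$ for some $U\in\calu$, where the distance to the empty set is infinite. These sets are open and $G$-invariant, they grow as $\varepsilon$ decreases, and they cover $X$. Since $G\backslash X$ is compact, one of them equals $X$.
\end{proof}

For the consequences of Theorem~\ref{thm:main} concerning strong transfer reducibility and the Farrell--Jones conjecture we refer to \cite[Section~9]{KR}.

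\end{document}
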